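\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stmod}{\mathsf{stmod}}
\newcommand{\RHom}{\mathrm{RHom}}

\begin{document}

\title{On slice spheres and Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear inequalities between the mod $p$ Betti numbers of a finite complex with an action of a finite $p$-group and those of its fixed set. At odd primes they are strictly stronger than the inequalities of Smith and Floyd. Together with the Euler characteristic congruence, they characterize the Betti numbers that occur, up to an additive margin of $2p-2$ in each degree. For a cyclic $p$-group we treat all fixed sets at once and prove an analogue of the Boij--S\"oderberg theorem: the Betti table of every finite $G$-complex is a nonnegative rational combination of the tables of explicit slice spheres, in the sense of Wilson. Among $p$-groups, only the cyclic ones have this property.
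\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let a finite $p$-group $G$ act on a finite pointed complex $X$, and write $b_i(X)$ for the dimension of $\widetilde H_i(X;\F)$. The classical facts about the fixed set $X^G$ are these:
\begin{enumerate}[(i)]
\item If $X$ is mod $p$ acyclic, then so is $X^G$ (Smith \cite{Smith}).
\item For every $m$ we have $\sum_{i\ge m}b_i(X^G)\le\sum_{i\ge m}b_i(X)$ (Floyd \cite{Floyd}; see also \cite{Heller} and \cite[Ch.~III]{Bredon}).
\item The Euler characteristics satisfy $\chi(X)\equiv\chi(X^G)\pmod p$ \cite{Floyd}.
\item Statement (i) has a converse. Every mod $p$ acyclic finite complex is the fixed set of a $C_p$-action on a contractible finite complex (Jones \cite{Jones}).
\end{enumerate}
Our aim is to do for (ii) and (iii) what (iv) does for (i). We want to know which Betti numbers a space and its fixed sets can have.

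For $G=C_2$ the answer is easy to find. Condition (ii) says that each class of $X^G$ can be matched with its own class of $X$, of the same or higher degree. A matched pair in degrees $a\le b$ is realized by the representation sphere $S^{a+(b-a)\sigma}$. After doubling, the unmatched classes are realized by the spaces $C_{2+}\wedge S^b$. So, up to a multiple, every $C_2$-complex has the Betti numbers of a wedge of induced representation spheres.

At an odd prime, a representation sphere can only move a class by an even number of degrees. The missing building blocks turn out to be the \emph{slice spheres} that Wilson \cite{Wilson} introduced in order to describe the layers of the Hill--Hopkins--Ravenel slice filtration. These are compact $G$-spectra whose geometric fixed points are all wedges of spheres. The first example is the cofiber of $C_{p+}\to S^0$, which trades one class in degree $0$ for $p-1$ classes in degree $1$. We will show that no $C_p$-complex makes this trade more cheaply. This leads to the following definition.

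\begin{defn}
A \textbf{weight} is a sequence of nonnegative real numbers $w_0,w_1,\ldots$ such that
\[
w_i\le w_{i+2}\quad\text{and}\quad w_i\le(p-1)\,w_{i+1}\qquad\text{for all } i.
\]
For finitely supported sequences $f$ and $b$, write $f\preceq b$ if $\sum_i w_if_i\le\sum_i w_ib_i$ for every weight $w$.
\end{defn}

\begin{ex}
Nondecreasing sequences are weights, and they give Floyd's inequalities. When $p=2$ there are no others.
\end{ex}

\begin{ex}
The two sequences alternating between $1$ and $p-1$ are weights. Writing $b(X)=\sum_i b_i(X)$, the corresponding inequalities read
\[
b(X)-b(X^G)\;\ge\;\frac{p-2}{p}\,\bigl|\chi(X)-\chi(X^G)\bigr|.
\]
For a closed oriented surface of genus $g$ with $m$ isolated fixed points, one of them is the Riemann--Hurwitz bound $m\le 2+2g/(p-1)$.
\end{ex}

Say that a pair of sequences $(f,b)$ is \textbf{realized} by $X$ if $f_i=b_i(X^G)$ and $b_i=b_i(X)$ for all $i$.

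\begin{thmA}
Let $G$ be a nontrivial finite $p$-group. Let $f$ and $b$ be sequences of nonnegative integers which vanish in degrees above $N$.
\begin{enumerate}[(a)]
\item Some positive multiple of $(f,b)$ is realized by a finite pointed $G$-complex if and only if $f\preceq b$.
\item Let $b^-$ be obtained from $b$ by subtracting $2p-2$ in each of the degrees $0,\ldots,N$. Suppose that $b^-\ge0$, that $f\preceq b^-$, and that $\chi(f)\equiv\chi(b)\pmod p$. Then $(f,b)$ itself is realized.
\end{enumerate}
\end{thmA}

For a cyclic group we can describe all of the fixed sets together. Let $G=C_{p^n}$ and let $G_j$ be its subgroup of index $p^j$. The \textbf{Betti table} of $X$ is the array $\beta(X)_{j,i}=b_i(X^{G_j})$.

\begin{defn}
A \textbf{degree sequence} is a sequence of integers $d=(d_s,\ldots,d_n)$ with $0\le s\le n$ and $0\le d_s\le\cdots\le d_n$. Its \textbf{ranks} are given by $r_s=p^s$ and, for $j>s$,
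\[
r_j=\begin{cases} r_{j-1} & \text{if } d_j-d_{j-1}\text{ is even},\\ p^j-r_{j-1} & \text{if } d_j-d_{j-1}\text{ is odd}.\end{cases}
\]
The \textbf{pure table} $\pi(d)$ has the entry $r_j$ in position $(j,d_j)$ for $s\le j\le n$, and zeros elsewhere.
\end{defn}

\begin{thmB}
Let $G=C_{p^n}$.
\begin{enumerate}[(a)]
\item Each $\pi(d)$ is the Betti table of a finite pointed $G$-complex whose suspension spectrum is a slice sphere.
\item The Betti table of any finite pointed $G$-complex is a nonnegative rational combination of pure tables. The pure tables span the extremal rays of the resulting cone.
\item Let $\beta$ be a table of integers which vanishes in degrees above $N$, and whose rows satisfy $\chi(\beta_j)\equiv\chi(\beta_{j-1})\pmod{p^j}$ for $1\le j\le n$. Suppose that $\beta$ lies in this cone after we subtract $3(j+1)|G|^2$ from each entry $\beta_{j,i}$ with $0\le i\le N$. Then $\beta$ is the Betti table of a finite pointed $G$-complex.
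\end{enumerate}
\end{thmB}

The congruences in (c) hold for every finite $G$-complex, since the cells of $X^{G_j}$ outside $X^{G_{j-1}}$ are permuted freely by $G/G_j$. The body of the paper contains somewhat more:
\begin{itemize}
\item The inequalities behind (b) keep track of the module structure on homology, not only its dimension (Proposition \ref{prop:compare}).
\item There is a version for finite $G$-spectra. It identifies the smallest test objects for Wilson's description of slices (\S\ref{ssec:spectra}).
\item For every noncyclic $p$-group, some Betti table fails to be a nonnegative combination of tables of slice spheres (Counterexample \ref{counter:noncyclic}).
\end{itemize}
Two questions are left open. We do not describe the cone of full Betti tables for any noncyclic group. We also do not decide which integral points near the boundary of our cones are realized. Some margin is necessary (Counterexample \ref{counter:margin}), but we do not claim that ours are optimal.

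The shape of Theorem B is borrowed from the theorem conjectured by Boij--S\"oderberg \cite{BS} and proved by Eisenbud--Schreyer \cite{ES}, in which pure resolutions play the part of slice spheres. Comparing $X$ with its fixed set modulo free modules goes back to Heller \cite{Heller} and Swan \cite{Swan}, and has been used by many others, for instance Adem \cite{Adem}. Floyd's inequalities have been extended in other directions by May \cite{May}, who treats singular sets, and by Kuhn--Lloyd \cite{KL}, who treat Morava $K$-theories. Spaces whose fixed sets each have homology in one degree were studied by Yal\c{c}\i n \cite{Yalcin}, and our recursion for the ranks is the one in Dade's classification of endopermutation modules for cyclic $p$-groups \cite{Dade}. As far as we know, the weighted inequalities in this generality, their completeness, and the decomposition in Theorem B are new.

Here is an outline of the paper.

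\medskip
\noindent\textbf{Section 0}. We explain the idea of the proof, starting from a group of prime order.

\noindent\textbf{Section 1}. We construct the slice spheres that realize the pure tables.

\noindent\textbf{Section 2}. This is the heart of the paper. We prove a family of inequalities between consecutive fixed sets, indexed by concave functions, and deduce Theorem B(b) by duality.

\noindent\textbf{Section 3}. We pass from rational to integral combinations, and finish the proofs of Theorems A and B.

\noindent\textbf{Section 4}. We treat $G$-spectra and the group $C_4$, and give the two counterexamples.

\medskip
\noindent\textbf{Notations and conventions}.
\begin{itemize}
\item A \emph{$G$-complex} is a finite $G$-CW complex with a fixed basepoint. Unpointed complexes are included by adding a disjoint basepoint.
\item Chains, homology and Euler characteristics are reduced. Coefficients are in $\F$ unless otherwise indicated.
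\item For a sequence $b$ we put $\chi(b)=\sum_i(-1)^ib_i$.
\item Complexes of modules are graded homologically, and $M[i]$ has $M$ in degree $i$. Modules over group algebras are finitely generated.
\end{itemize}

\setcounter{section}{-1}
\section{An overview in the case of prime order}

Let $G=C_p$. The chains on $X^G$ and on $X$ differ by a bounded complex of free modules, so they become isomorphic in the stable module category of $G$. There the Postnikov tower builds the chains on $X$ out of the objects $H_i(X)[i]$. Any numerical invariant which is subadditive on exact triangles therefore gives an inequality between $X^G$ and $X$.

Counting non-free Jordan blocks gives Floyd's inequality for total Betti numbers. Adding up their \emph{sizes} is also subadditive. Suspension exchanges the blocks of size $1$ and $p-1$, and this accounts for the alternating weights.

Three further ideas are needed in general.
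\begin{enumerate}[(i)]
\item Every nonnegative \emph{concave} function of the block size is subadditive.
\item The chains on a smaller fixed set split as a sum of their homology modules, once we regard them as a complex over the next larger group. This lets us use a different concave function in each degree.
\item Given a linear functional on tables, consider its least value over all ways of continuing a pure table from a given entry. This is a minimum of affine functions of that entry, so it is concave.
\end{enumerate}
Thus the functions which appear in the dual linear program are exactly of the kind that the stable module category controls.

\section{Slice spheres for cyclic groups}

Throughout Sections 1 and 2, $G$ is cyclic of order $p^n$ with generator $g$. The following proposition proves Theorem B(a).

\begin{proposition}\label{prop:spheres}
For each degree sequence $d=(d_s,\ldots,d_n)$ there is a $G$-complex $W(d)$ with the following fixed sets. For $j<s$, the space $W(d)^{G_j}$ is a point. For $j\ge s$, it is homotopy equivalent to a wedge of $r_j$ spheres of dimension $d_j$.
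\end{proposition}

\begin{proof}
If $W'$ solves the problem for the group $G_s$, then $G_+\wedge_{G_s}W'$ solves it for $G$, because induction multiplies every rank by $p^s$. So assume $s=0$.

Let $\phi\in\Z[g]$ be monic. Say that a $G$-complex $Y$ has \emph{type $(e,\phi)$} if it is $e$-dimensional and $(e-1)$-connected, with $H_e(Y;\Z)\cong\Z[g]/(\phi)$. In low dimensions we ask for more. If $e=0$, then $Y$ must be $S^0$. If $e=1$, then $Y$ must be either $S^1$ with trivial action, or a graph with two fixed vertices joined by at least two cyclically permuted edges. A complex of type $(e,\phi)$ is a wedge of $\deg\phi$ spheres of dimension $e$, up to homotopy.

Let $Q=G/G_j$ have order $q$. Suppose that $Y$ is a $Q$-complex of type $(e,\phi)$, where $\phi$ divides $g^q-1$ and $0<\deg\phi<q$. Choose a based map $S^e\to Y$ whose class generates $H_e(Y;\Z)$ as a module. For $e\ge2$ this is possible by the Hurewicz theorem. For $S^0$ and $S^1$ we use the identity. For the graph we use the loop formed by an edge and its translate under $g$.

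Let $Y'$ be the cofiber of the induced map $Q_+\wedge S^e\to Y$. Then $H_e(Y';\Z)=0$ and
\[
H_{e+1}(Y';\Z)=\ker\bigl(\Z[g]/(g^q-1)\to\Z[g]/(\phi)\bigr)\cong\Z[g]\big/\bigl((g^q-1)/\phi\bigr).
\]
If $e=0$, then $Y'$ is a graph of the required kind. If $e=1$, the translates of the chosen loop generate $\pi_1Y$, so $Y'$ is simply connected. Hence $Y'$ has type $(e+1,(g^q-1)/\phi)$ in all cases. Passing from $Y$ to $Y'$ raises the dimension by one and replaces the rank $r$ by $q-r$. It does not change the fixed set of any nontrivial subgroup of $Q$.

Start with $W_0=S^{d_0}$, which has type $(d_0,g-1)$. Given the $G/G_{j-1}$-complex $W_{j-1}$, regard it as a $G/G_j$-complex and apply the construction $d_j-d_{j-1}$ times to get $W_j$. Then $W(d)=W_n$ satisfies $W(d)^{G_j}=W_j$.
\end{proof}

\begin{example}
For $G=C_p$, the complex $W(0,1)$ is the cofiber of $C_{p+}\to S^0$. For $G=C_4$, the complex $W(0,0,1)$ has ranks $1,1,3$. These are the slice spheres called $S^{\lambda/2}$ in \cite{Wilson}.
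\end{example}

\section{The cone of Betti tables}

Put $x=g-1$. The group algebra of the quotient of $G$ of order $q$ is
\[
R_q=\F[x]/(x^q).
\]
Every $R_q$-module is a sum of Jordan blocks $J_r=\F[x]/(x^r)$ with $1\le r\le q$. The block $J_q$ is free.

We use the following standard facts about the stable module category $\stmod(R_q)$.
\begin{itemize}
\item It is triangulated, and $J_r[1]\cong J_r[-1]\cong J_{q-r}$, where $J_0=0$.
\item Every exact triangle is isomorphic to one coming from a short exact sequence of modules.
\item There is an exact functor $D^b(R_q)\to\stmod(R_q)$ which sends each module to itself and kills bounded complexes of free modules \cite[Theorem 2.1]{Rickard}.
\end{itemize}
The same facts hold for the group algebra of any finite $p$-group, apart from the formula for the shift.

\subsection{Digression: concave functions of Jordan blocks}

\begin{definition}
Let $\psi$ be a real function on $[0,q]$, and let $M=\bigoplus_a J_{r_a}$ be an $R_q$-module. Define
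\[
\psi(M)=\sum_a\psi(r_a),\qquad \overline\psi(M)=\sum_{a\,:\,r_a<q}\psi(r_a).
\]
The second number depends only on the isomorphism class of $M$ in $\stmod(R_q)$.
\end{definition}

\begin{lemma}\label{lem:concave}
Suppose that $\psi$ is nonnegative and concave on $[0,q]$. Then every exact triangle $A\to B\to C\to A[1]$ in $\stmod(R_q)$ satisfies
\[
\overline\psi(B)\le\overline\psi(A)+\overline\psi(C).
\]
\end{lemma}

\begin{proof}
Define $h$ on $\{0,\ldots,q\}$ by $h(0)=h(q)=0$ and $h(r)=\psi(r)$ otherwise, so that $\overline\psi(M)=h(M)$. We have only lowered the values at the endpoints, so $h$ is still concave. For $1\le t\le q-1$, consider the function
\[
\tau_t(r)=\min(r,t)-\frac{rt}{q}.
\]
It vanishes at $0$ and $q$, and its second difference is $-1$ at $t$ and zero elsewhere. Comparing second differences gives
\[
h=\sum_{t=1}^{q-1}\bigl(2h(t)-h(t-1)-h(t+1)\bigr)\,\tau_t,
\]
and the coefficients are nonnegative. So it is enough to treat each $\tau_t$. We have
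\[
\tau_t(M)=\dim\ker(x^t\colon M\to M)-\frac tq\dim M.
\]
The first term is subadditive on short exact sequences, because the kernel of $x^t$ is a left exact functor. The second term is additive.
\end{proof}

\subsection{Formality after inflation}

A complex of $R_{q'}$-modules need not split as a sum of its homology modules. It does split over the next larger group.

\begin{lemma}\label{lem:formal}
Let $q\ge 2q'$, and let $C$ be a bounded complex of $R_{q'}$-modules. Then $C\cong\bigoplus_i H_i(C)[i]$ in $D^b(R_q)$.
\end{lemma}

\begin{proof}
Write $R'=R_{q'}$, $R=R_q$ and $S=\F[x]$. Let $M=H_m(C)$ be the top nonzero homology module, and consider the triangle
\[
M[m]\longrightarrow C\longrightarrow\tau_{<m}C\xrightarrow{\ \kappa\ }M[m+1]
\]
in $D(R')$. By induction on the number of nonzero homology modules, it suffices to show that $\kappa$ vanishes in $D(R)$. It vanishes in $D(S)$, since $S$ has global dimension one.

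For $T=R$ or $T=S$, the restriction $D(R')\to D(T)$ has right adjoint $\RHom_T(R',-)$. So $\kappa$ vanishes in $D(T)$ exactly when its composite with the shift of the unit
\[
\eta_T\colon M\longrightarrow\RHom_T(R',M)
\]
vanishes in $D(R')$. It is therefore enough to factor $\eta_R$ through $\eta_S$.

There is a natural map $\theta\colon\RHom_R(R',M)\to\RHom_S(R',M)$ with $\theta\eta_R=\eta_S$. We compute it with the free resolutions of $R'$ given by
\[
S\xrightarrow{\ x^{q'}\ }S\qquad\text{and}\qquad\cdots\longrightarrow R\xrightarrow{\ x^{q-q'}\ }R\xrightarrow{\ x^{q'}\ }R,
\]
which are compared by the projection $S\to R$. Both $x^{q'}$ and $x^{q-q'}$ annihilate $M$, because $q-q'\ge q'$. Hence $\theta$ is an isomorphism on $\mathrm{Ext}^0$ and $\mathrm{Ext}^1$, and its target has no other cohomology.

Let $\iota\colon E\to\RHom_R(R',M)$ be the truncation to cohomological degrees at most one. Then $\theta\iota$ is an isomorphism. Since $M$ is concentrated in degree zero, $\eta_R$ factors through $\iota$. It follows that $\eta_R=\iota\,(\theta\iota)^{-1}\eta_S$.
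\end{proof}

\subsection{Comparing consecutive fixed sets}

\begin{proposition}\label{prop:compare}
Let $X$ be a $G$-complex whose fixed sets have no homology above degree $N$. Fix $1\le j\le n$ and put $q=p^j$. Let $\psi_0,\ldots,\psi_N$ be nonnegative concave functions on $[0,q]$ such that
\[
\psi_i(r)\le\psi_{i+1}(q-r)\qquad\text{for all } r \text{ and all } i<N.
\]
Then
\[
\sum_{i=0}^N\psi_i\bigl(H_i(X^{G_{j-1}})\bigr)\le\sum_{i=0}^N\psi_i\bigl(H_i(X^{G_j})\bigr).
\]
\end{proposition}

\begin{proof}
Let $C$ and $D$ be the cellular chain complexes of $X^{G_{j-1}}$ and $X^{G_j}$, regarded as complexes of $R_q$-modules. The quotient $D/C$ is a bounded complex of free modules, so $C\to D$ is an isomorphism in $\stmod(R_q)$.

By Lemma \ref{lem:formal}, the maps $\tau_{\ge i+1}C\to\tau_{\ge i}C\to C$ are split monomorphisms. The composite $\tau_{\ge i}C\to C\to D$ factors through $\tau_{\ge i}D$. Therefore
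\[
\tau_{\ge i}C\longrightarrow\tau_{\ge i}D
\]
is a split monomorphism in $\stmod(R_q)$. Let $L_i$ be its cone, and note that $L_0=L_{N+1}=0$.

We compute the cone of $\tau_{\ge i+1}C\to\tau_{\ge i}D$ in two ways. Factoring through $\tau_{\ge i}C$ writes this map as a composite of two split monomorphisms, so its cone is $H_i(C)[i]\oplus L_i$. Factoring instead through $\tau_{\ge i+1}D$, the octahedral axiom gives an exact triangle
\[
L_{i+1}\longrightarrow H_i(C)[i]\oplus L_i\longrightarrow H_i(D)[i]\longrightarrow L_{i+1}[1].
\]

For an object $L$ of $\stmod(R_q)$, put $\Psi_i(L)=\overline\psi_i(L[-i])$. Each $\Psi_i$ is additive on direct sums, and it is subadditive on triangles by Lemma \ref{lem:concave}. The shift exchanges $J_r$ and $J_{q-r}$, so our hypothesis gives $\Psi_i\le\Psi_{i+1}$ for $i<N$. Applying $\Psi_i$ to the triangle, we get
\[
\overline\psi_i(H_iC)+\Psi_i(L_i)\le\Psi_i(L_{i+1})+\overline\psi_i(H_iD).
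\]
Since $L_0=L_{N+1}=0$, we have
\[
\sum_{i=0}^N\Psi_i(L_{i+1})\le\sum_{i=0}^{N-1}\Psi_{i+1}(L_{i+1})=\sum_{i=0}^N\Psi_i(L_i).
\]
Summing over $i$ therefore yields $\sum_i\overline\psi_i(H_iC)\le\sum_i\overline\psi_i(H_iD)$.

Finally, the blocks of $H_iC$ have size at most $p^{j-1}<q$, so $\overline\psi_i(H_iC)=\psi_i(H_iC)$. Also $\overline\psi_i(H_iD)\le\psi_i(H_iD)$, because $\psi_i(q)\ge0$.
\end{proof}

\subsection{Betti tables as sums of pure tables}

\begin{proof}[Proof of Theorem B(b)]
Choose $N$ so that $\beta(X)$ vanishes in degrees above $N$. There are finitely many pure tables with $d_n\le N$. By Farkas' lemma, it suffices to prove the following. If a real array $(c_{j,i})$, indexed by $0\le j\le n$ and $0\le i\le N$, pairs nonnegatively with each of these pure tables, then $\langle c,\beta(X)\rangle\ge0$. The coefficients of the resulting combination can be taken rational, since all of the tables are integral.

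Let $\omega_j(r)=p^j-r$. We define functions $\varphi_{j,i}$ and $\psi_{j,i}$ on $[0,p^j]$ by descending induction on $j$, starting from $\psi_{n+1,i}=0$:
\[
\varphi_{j,i}(r)=c_{j,i}\,r+\psi_{j+1,i}(r),\qquad
\psi_{j,i}(r)=\min_{i\le l\le N}\varphi_{j,l}\bigl(\omega_j^{\,l-i}(r)\bigr).
\]
Here $\omega_j^{\,l-i}$ is an iterate, so it is the identity or $\omega_j$ according to the parity of $l-i$. Each of these functions is a minimum of affine functions, and hence concave. Directly from the definition,
\begin{equation}\label{eq:psi}
\psi_{j,i}\le\varphi_{j,i},\qquad\text{and}\qquad\psi_{j,i}(r)\le\psi_{j,i+1}(p^j-r)\quad\text{for } i<N.
\end{equation}

We claim that they are all nonnegative. Assume this for $\psi_{j+1,i}$. Then $\varphi_{j,i}(0)=\psi_{j+1,i}(0)\ge0$. At the other endpoint, unwinding the recursion gives
\[
\varphi_{j,i}(p^j)=\min\bigl\{\langle c,\pi(d)\rangle : d=(d_j,\ldots,d_n),\ d_j=i,\ d_n\le N\bigr\}\ge0.
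\]
By concavity, $\varphi_{j,i}\ge0$ on all of $[0,p^j]$. Hence $\psi_{j,i}\ge0$ as well, which proves the claim.

Now put
\[
A_j=\sum_i\varphi_{j,i}\bigl(H_i(X^{G_j})\bigr),\qquad B_j=\sum_i\psi_{j+1,i}\bigl(H_i(X^{G_j})\bigr).
\]
The block sizes of a module add up to its dimension, so $A_j-B_j=\sum_ic_{j,i}\,\beta(X)_{j,i}$. We have $A_0\ge0$ and $B_n=0$. By \eqref{eq:psi} and Proposition \ref{prop:compare}, we also have $B_{j-1}\le A_j$ for $j\ge1$. Thus
\[
\langle c,\beta(X)\rangle=\sum_{j=0}^n(A_j-B_j)=A_0+\sum_{j=1}^n(A_j-B_{j-1})\ge0.
\]

It remains to see that each $\pi(d)$ is extremal. Write it as a nonnegative combination of pure tables. Comparing supports shows that every degree sequence which occurs is a final segment of $d$. Among these, only $d$ contributes to row $s$, so its coefficient is $1$ and the other coefficients vanish.
\end{proof}

\section{Realization}

\subsection{Rounding and filling}

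Consider a nonnegative real combination of pure tables with sum $\beta$. For a triple $(j,i,r)$ with $1\le r\le p^j$, let $t(j,i,r)$ be the total coefficient of the pure tables having the entry $r$ in position $(j,i)$. Thus $\beta_{j,i}=\sum_r r\,t(j,i,r)$.

\begin{lemma}\label{lem:round}
There is a combination of pure tables with nonnegative integer coefficients, whose numbers $t'$ satisfy
\[
\lfloor t(j,i,r)\rfloor\le t'(j,i,r)\le\lceil t(j,i,r)\rceil\qquad\text{for all } (j,i,r).
\]
\end{lemma}

\begin{proof}
Suppose that $\beta$ vanishes in degrees above $N$. Form a directed graph whose vertices are a source, a sink, and the triples with $i\le N$. Its edges go
\begin{itemize}
\item from the source to each $(j,i,p^j)$;
\item from $(j-1,i,r)$ to $(j,l,\omega_j^{\,l-i}(r))$ for each $l\ge i$;
\item from each $(n,i,r)$ to the sink.
\end{itemize}
Paths from the source to the sink correspond to degree sequences. The given combination is therefore a flow, which carries $t(j,i,r)$ through the vertex $(j,i,r)$.

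A flow problem with integer lower and upper capacities has an integral solution whenever it has a real one \cite[\S19.3]{Schrijver}. Capacities on vertices are allowed, by splitting each vertex into an edge. So there is an integral flow within the stated bounds. The graph is acyclic, so this flow is a sum of paths from the source to the sink.
\end{proof}

We correct the rounding errors with free complexes.

\begin{lemma}\label{lem:fill}
Let $Q$ be cyclic of order $q\ge2$. Let $e_0,\ldots,e_N$ be integers with $e_i\ge q-1$ and $\chi(e)\equiv0\pmod q$. Then there is a $Q$-complex, free away from its basepoint, whose Betti numbers are $e_0,\ldots,e_N,0,0,\ldots$.
\end{lemma}

\begin{proof}
Put $u_{-1}=0$ and write successively $e_i-u_{i-1}=qv_i+u_i$ with $0\le u_i<q$. Then $v_i\ge0$. The alternating sum gives $\chi(e)\equiv(-1)^Nu_N\pmod q$, so $u_N=0$.

Let $S(\lambda)$ be the unit circle in a faithful complex character of $Q$. Take the wedge, over $0\le i\le N$, of $v_i$ copies of $\Sigma^iQ_+$ and $u_i$ copies of $\Sigma^iS(\lambda)_+$. Its $i$th Betti number is $qv_i+u_i+u_{i-1}=e_i$.
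\end{proof}

\subsection{Cyclic groups}

\begin{proof}[Proof of Theorem B(c)]
Let $\gamma_{j,i}=3(j+1)|G|^2$ for $0\le i\le N$. Apply Lemma \ref{lem:round} to $\beta-\gamma$, and realize the result by a wedge $X'$ of complexes $W(d)$. Its table vanishes in degrees above $N$. Each entry differs from that of $\beta-\gamma$ by at most $1+2+\cdots+p^j\le|G|^2$.

Put $e=\beta-\beta(X')$. For $0\le i\le N$ and $j\ge1$, we have
\[
e_{0,i}\ge0\qquad\text{and}\qquad e_{j,i}-e_{j-1,i}\ge|G|^2\ge p^j-1.
\]
Both $\beta$ and $\beta(X')$ satisfy the congruences, so $\chi(e_j-e_{j-1})\equiv0\pmod{p^j}$.

Let $Y_0$ be a wedge of spheres with trivial action and Betti numbers $e_0$. For $j\ge1$, Lemma \ref{lem:fill} gives a $G/G_j$-complex $Y_j$, free away from the basepoint, with Betti numbers $e_j-e_{j-1}$. As a $G$-complex, $Y_j$ contributes these numbers to rows $j,\ldots,n$ and nothing to the other rows. Hence $X'\vee Y_0\vee\cdots\vee Y_n$ has table $\beta$.
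\end{proof}

\subsection{Arbitrary $p$-groups}

A table for $C_p$ is a pair $(f,b)$. Put $\epsilon_m=1$ for $m$ even and $\epsilon_m=p-1$ for $m$ odd, and let $\delta_i$ be the sequence with a single $1$ in degree $i$. The pure tables are
\[
\pi(i,l)=(\delta_i,\ \epsilon_{l-i}\,\delta_l)\quad\text{for } i\le l,\qquad\text{and}\qquad\pi(l)=(0,\ p\,\delta_l).
\]

\begin{lemma}\label{lem:dual}
Let $f$ and $b$ be finitely supported nonnegative sequences. Then $(f,b)$ lies in the cone spanned by the pure tables for $C_p$ if and only if $f\preceq b$.
\end{lemma}

\begin{proof}
A weight satisfies $w_i\le\epsilon_{l-i}w_l$ whenever $i\le l$. So $f\preceq b$ holds for pure tables, and hence on the cone.

Conversely, suppose that $f\preceq b$, and that both sequences vanish above degree $N$. Let $(u,v)$ pair nonnegatively with the pure tables in degrees at most $N$. This means that $v_l\ge0$ and $u_i+\epsilon_{l-i}v_l\ge0$ for $i\le l\le N$. Define
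\[
w_i=\min_{i\le l\le N}\epsilon_{l-i}\,v_l\qquad(0\le i\le N),
\]
and put $w_i=\max(w_0,\ldots,w_N)$ for $i>N$. This is a weight, because $\epsilon_{m+2}=\epsilon_m$ and $\epsilon_{m+1}\le(p-1)\epsilon_m$. For $i\le N$ we have $u_i\ge-w_i$ and $v_i\ge w_i$. Therefore
\[
\sum_i(u_if_i+v_ib_i)\ge\sum_iw_i(b_i-f_i)\ge0,
\]
and Farkas' lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $X$ be a $G$-complex. Choose subgroups $G=K_0\supset K_1\supset\cdots\supset K_m=1$, each normal of index $p$ in the previous one. The group $K_{a-1}/K_a\cong C_p$ acts on $X^{K_a}$ with fixed set $X^{K_{a-1}}$. By Theorem B(b) and Lemma \ref{lem:dual},
\[
b_*(X^{K_{a-1}})\preceq b_*(X^{K_a}).
\]
The relation $\preceq$ is transitive, so the condition in (a) is necessary.

For the existence statements we may assume $G=C_p$, by letting $G$ act through a quotient of order $p$. If $f\preceq b$, then $(f,b)$ is a nonnegative rational combination of pure tables. Clearing denominators and taking a wedge of complexes $W(d)$ proves (a).

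For (b), write $(f,b^-)$ as a nonnegative combination of pure tables and discard the terms $\pi(l)$. The result has first row $f$ and second row at most $b^-$. Apply Lemma \ref{lem:round}, and realize the rounded combination by a wedge $X'$ of complexes $W(d)$.

The numbers $t(0,i,1)=f_i$ are integers, so $b_*(X'^{\,G})=f$. In the second row, only the entries $1$ and $p-1$ occur. So rounding increases each Betti number by less than $p$, and $b_i(X')\le b_i^-+p-1$. Moreover $X'$ has no homology above degree $N$.

It follows that $e_i=b_i-b_i(X')$ is at least $p-1$ for $0\le i\le N$. We also have
\[
\chi(e)=\chi(b)-\chi(X')\equiv\chi(b)-\chi(f)\equiv0\pmod p.
\]
The wedge of $X'$ with the complex provided by Lemma \ref{lem:fill} realizes $(f,b)$.
\end{proof}

\section{Examples and special cases}

\subsection{$G$-spectra}\label{ssec:spectra}

Let $G=C_{p^n}$. By a finite $G$-spectrum we mean one of the form $S^{-V}\wedge\Sigma^\infty A$, where $A$ is a $G$-complex and $V$ is a representation. Its Betti table records the homology of its geometric fixed points. The definition of $\pi(d)$ makes sense for an arbitrary sequence of integers $d=(d_s,\ldots,d_n)$, and we allow these here.

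\begin{corollary}
Every such $\pi(d)$ is the Betti table of a slice sphere. The Betti table of every finite $G$-spectrum is a nonnegative rational combination of these tables.
\end{corollary}

\begin{proof}
Smashing with $S^{\pm V}$, for a complex representation $V$, shifts each row of a table by an even number. This carries pure tables to pure tables, with the same ranks. We may always enlarge $V$ to be complex, so the second statement follows from Theorem B(b).

For the first, let $V$ be a large multiple of the complex regular representation. Then $d'_j=d_j+\dim V^{G_j}$ is a degree sequence, and we take $S^{-V}\wedge\Sigma^\infty W(d')$.
\end{proof}

\begin{example}
Wilson's description of $m$-slices depends on choosing an \emph{isotropic slice $m$-sphere}. This is a slice sphere whose geometric $H$-fixed points are a nonzero wedge of spheres of dimension $\lfloor m/|H|\rfloor$, for every subgroup $H$. The corollary provides one, with $s=0$ and $d_j=\lfloor m/p^{n-j}\rfloor$.

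Among finite $G$-spectra it is the smallest, at every subgroup at once. Indeed, the table of any other is a combination of pure tables of final segments of $d$. The coefficient of $\pi(d)$ is the entry in row $0$, which is at least one.
\end{example}

\subsection{$C_4$-complexes}

At the prime $2$, Theorem A gives only Floyd's inequalities. Theorem B gives more.

\begin{proposition}
Every $C_4$-complex satisfies
\[
\bigl|\chi(X)-\chi(X^{C_2})\bigr|\le2\,\bigl(b(X)-b(X^{C_4})\bigr).
\]
\end{proposition}

\begin{proof}
This is a pair of linear inequalities, so we check it on pure tables. If $s=0$ and $d_2-d_1$ is even, the ranks are $(1,1,1)$ and both sides are $0$. If $s=0$ and $d_2-d_1$ is odd, the ranks are $(1,1,3)$ and both sides are $4$. In the remaining cases the rows have totals $(0,2,2)$ or $(0,0,4)$. The left side is then at most $4$, and the right side is at least $4$.
\end{proof}

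For a mod $2$ homology sphere, this recovers the familiar condition that the fixed set of $C_2$ has even codimension. It is not a consequence of inequalities that involve only two fixed sets at a time. The table with a single $1$ in each row, in degrees $(0,0,1)$, satisfies all of those and violates the proposition.

\subsection{Limits of the theorems}

\begin{counterexample}\label{counter:margin}
Theorem A(b) is false without a margin. Take $G=C_3$, $f=\delta_0$ and $b=\delta_1+\delta_3$. Then $(f,b)=\tfrac12\pi(0,1)+\tfrac12\pi(0,3)$, and $\chi(b)=-2\equiv1=\chi(f)\pmod3$.

Suppose that $X$ realizes this pair. Its integral homology has no $3$-torsion, since torsion would contribute to two adjacent Betti numbers. So its rational homology has rank one in degrees $1$ and $3$, and $C_3$ acts trivially on it. The reduced Lefschetz number of a generator is then $-2$. But this number equals $\chi(X^G)=1$.
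\end{counterexample}

For any finite $p$-group $G$, the Betti table of a $G$-complex records $b_i(X^H)$ for all subgroups $H$. Call a $G$-complex \textbf{pure} if each of its fixed sets has homology in at most one degree. This includes every $G$-complex whose suspension spectrum is a homogeneous slice sphere in the sense of \cite{Wilson}.

\begin{counterexample}\label{counter:noncyclic}
Let $G$ be a noncyclic $p$-group. We exhibit a $G$-complex whose table is not a nonnegative combination of tables of pure complexes. There is a surjection $G\to E=C_p\times C_p$. By inflating along it and taking fixed points of its kernel, we reduce to the case $G=E$.

Let $E$ act freely on $S^3\times S^3$, factor by factor, and let $X$ be the cofiber of $(S^3\times S^3)_+\to S^0$. Then $X^H=S^0$ for every $H\ne1$. The homology of $X$ has total dimension $3$ and lies in degrees $4$ and $7$. Suppose that
\[
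\beta(X)=\sum_\alpha c_\alpha\,\beta(W_\alpha),\qquad c_\alpha>0,
\]
with each $W_\alpha$ pure.

For $H\ne1$, the homology of $W_\alpha^H$ lies in degree $0$, and $\sum_\alpha c_\alpha b(W_\alpha^H)=1$. Floyd's inequality gives $b(W_\alpha^E)\le b(W_\alpha^H)$, so equality holds for every $\alpha$. Call this common value $\rho_\alpha$.

The components of $W_\alpha^H$ are mod $p$ acyclic. By Smith's theorem, each contains at most one component of $W_\alpha^E$. Hence $W_\alpha^E\to W_\alpha^H$ is injective on homology, and therefore an isomorphism. The fixed sets of distinct subgroups of order $p$ meet in $W_\alpha^E$, so the inclusion of $W_\alpha^E$ into their union is also a homology isomorphism. The remaining cells are free. Thus the chain complex of $W_\alpha$ is isomorphic to $\F^{\rho_\alpha}$ in the stable module category of $E$.

Now $W_\alpha$ has a single homology module $M$, possibly zero, in a degree $d\in\{4,7\}$. So $M\cong\F^{\rho_\alpha}[-d]$ stably, and
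\[
\dim M\ge\dim\underline{\mathrm{Hom}}(M,\F)=\rho_\alpha\dim H^d(E;\F)=(d+1)\rho_\alpha\ge5\rho_\alpha.
\]
Summing over $\alpha$ gives $3=b(X)\ge5\sum_\alpha c_\alpha\rho_\alpha=5$, a contradiction.
\end{counterexample}

\begin{thebibliography}{99}

\bibitem{Adem} A.~Adem, \emph{Cohomological restrictions on finite group actions}, J. Pure Appl. Algebra 54 (1988), 117--139.

\bibitem{BS} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. 78 (2008).

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Dade} E.~C. Dade, \emph{Endo-permutation modules over $p$-groups, II}, Ann. of Math. 108 (1978).

\bibitem{ES} D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

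\bibitem{Floyd} E.~E. Floyd, \emph{On periodic maps and the Euler characteristics of associated spaces}, Trans. Amer. Math. Soc. 72 (1952), 138--147.

\bibitem{Heller} A.~Heller, \emph{Homological resolutions of complexes with operators}, Ann. of Math. 60 (1954).

\bibitem{Jones} L.~Jones, \emph{The converse to the fixed point theorem of P.~A. Smith: I}, Ann. of Math. 94 (1971).

\bibitem{KL} N.~J. Kuhn and C.~J.~R. Lloyd, \emph{Chromatic fixed point theory and the Balmer spectrum for extraspecial $2$-groups}, arXiv:2008.00330.

\bibitem{May} J.~P. May, \emph{A generalization of Smith theory}, Proc. Amer. Math. Soc. 101 (1987), 728--730.

\bibitem{Rickard} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem{Schrijver} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{Smith} P.~A. Smith, \emph{Fixed-point theorems for periodic transformations}, Amer. J. Math. 63 (1941).

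\bibitem{Swan} R.~G. Swan, \emph{A new method in fixed point theory}, Comment. Math. Helv. 34 (1960).

\bibitem{Wilson} D.~Wilson, \emph{On categories of slices}, arXiv preprint, 2017.

\bibitem{Yalcin} E.~Yal\c{c}\i n, \emph{Equivariant Moore spaces and the Dade group}, arXiv:1606.03607.

\end{thebibliography}

\end{document}
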